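\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newcommand{\ot}{\otimes}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hdim}{\mathrm{Hdim}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dM}{{}^{*}\!M}
\newcommand{\Hom}[2]{{}_{#1}\mathrm{Hom}_{#2}}

\begin{document}
\title{Formal smoothness of bimodules by a single cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Ardizzoni, Brzezi\'nski and Menini
that, for a $B$-$A$ bimodule $M$ generating the left $B$-modules, formal
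smoothness of $M$ amounts to the bound $\Hdim_M(B)\leq 1$. The proof consists
of writing one cocycle as a coboundary and cancelling a surjection. The
comparison of $M$-Hochschild cohomology with the relative Hochschild cohomology
of the endomorphism ring of a progenerator is also obtained directly.
\end{abstract}
\maketitle

\section{Introduction}
The smooth, or quasi-free, algebras of \cite{Sch} and \cite{CQ} can be
recognized in two ways: the kernel of the multiplication is a projective
bimodule, or the Hochschild dimension is at most one. This was extended to
algebras in abelian monoidal categories in \cite{AMS}. In \cite{ABM}, following
the treatment of separability in \cite{Su}, the multiplication was replaced by
the evaluation map of a $B$-$A$ bimodule $M$. This led to {\em formally smooth
bimodules} (see also \cite{Br}) and to {\em $M$-Hochschild cohomology}. The main
result of that paper, \cite[Proposition~5.4]{ABM}, says that the two
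descriptions of smoothness still agree when $M$ is a generator of left
$B$-modules.

The proof in \cite{ABM} rests on the description of relative projectives in
\cite[Theorem~2.2]{Ar} and on three facts about relative derived functors
(cf.\ \cite[Chapter~IX]{HS}): the long exact sequence, the detection of
projectivity by $\mathrm{Ext}^1$, and the propagation of vanishing from one
degree to all higher ones. Long exact sequences also carry the proof of the
related criterion for precovering classes in \cite{Hol}.

The purpose of this note is to prove the theorem, with the same hypotheses and
conclusions, without any of these tools. We resolve $B$ by repeatedly taking
kernels $K_n$ of evaluation maps $P_n\to K_n$. Each of these maps is itself a
cocycle, and an expression of it as a coboundary is already a splitting
$P_{n-1}\simeq K_n\oplus K_{n-1}$. For $n=1$ and $n=2$ alike, this displays
$K_1=\Ker(\ev_M)$ as a summand of a relative projective. That is the whole
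argument for the non-trivial implication of Theorem~\ref{thm.main}.
Sections~\ref{sec.proj} and~\ref{sec.smooth} assume nothing beyond the
tensor-hom adjunction. In Section~\ref{sec.prog}, which is not needed for the
main theorem, we also shorten the proof of the comparison theorem
\cite[Theorem~3.4]{ABM}.

Testing a vanishing condition on a syzygy is a classical idea. It underlies the
usual theory of projective dimension \cite[Chapter~VI]{CE}, and the cocycle we
use is the analogue of the universal Hochschild $2$-cocycle of
\cite[Section~3]{CQ}. We claim no novelty for this device. The contribution is
the observation that, applied once to the right resolution, it replaces all of
the derived-functor arguments listed above.

\subsection*{Module-theoretic conventions}
Rings are associative with $1$ and modules are unital. We fix rings $A$, $B$ and
a $B$-$A$ bimodule $M$. For a $B$-bimodule $Y$, let $\R(Y)=\Hom{B}{}(M,Y)$ be
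the group of left $B$-linear maps. Its elements act on the right of their
arguments, and it is an $A$-$B$ bimodule by $(m)(agb)=((ma)g)b$. We put
$\dM=\R(B)$. Bimodule maps are composed in the usual order.

\section{Relative projectivity and cohomology}\label{sec.proj}
This section sets out the notions which occur in the theorem. Its content is
standard, and proofs are included to keep the note self-contained.

Let $\E$ be the class of $B$-bimodule maps $f$ for which $\R(f)$ has an $A$-$B$
bimodule section; it is denoted by $\E_{M,B}$ in \cite{ABM}. A $B$-bimodule $P$
is {\em $\E$-projective} if $\Hom BB(P,f)$ is surjective for all $f\in\E$. Every
$B$-bimodule $Y$ has an evaluation map
\[
\varepsilon_Y: M\ot_A\R(Y)\to Y,\qquad m\ot g\mapsto (m)g,
\]
and we write $\ev_M=\varepsilon_B$.

\begin{lemma}\label{lem.basic}
Let $Y$ be a $B$-bimodule and $X$ an $A$-$B$ bimodule.
\begin{enumerate}
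\item The map $\varepsilon_Y$ lies in $\E$. It is surjective if ${}_BM$ is a
generator.
\item Every bimodule direct summand of $M\ot_AX$ is $\E$-projective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $A$-$B$ bimodule map $g\mapsto[m\mapsto m\ot g]$ is a section of
$\R(\varepsilon_Y)$. The image of $\varepsilon_Y$ is the sum of the images of
all left $B$-linear maps $M\to Y$, which is $Y$ when $M$ is a generator.

(2) For $f\in\E$, adjunction identifies $\Hom BB(M\ot_AX,f)$ with the split
surjection $\Hom AB(X,\R(f))$. A map out of a summand is lifted by extending it
by zero, lifting, and restricting.
\end{proof}

An {\em $\E$-projective resolution} of $B$ is an exact sequence of $B$-bimodules
\[
\cdots\longrightarrow P_2\overset{d_2}{\longrightarrow}P_1
\overset{d_1}{\longrightarrow}P_0\overset{d_0}{\longrightarrow}B
\longrightarrow 0
\]
in which each $P_n$ is $\E$-projective and each surjection $P_n\to\im d_n$ lies
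in $\E$. If ${}_BM$ is a generator, set $K_0=B$ and, recursively,
\begin{equation}\label{eq.res}
P_n=M\ot_A\R(K_n),\qquad p_n=\varepsilon_{K_n}:P_n\to K_n,\qquad
K_{n+1}=\Ker p_n .
\end{equation}
Let $d_0=p_0$ and, for $n\geq1$, let $d_n=i_np_n$, where $i_n:K_n\to P_{n-1}$ is
the inclusion. By Lemma~\ref{lem.basic} this is an $\E$-projective resolution.
Observe that $p_0=\ev_M$, so $K_1=\Ker(\ev_M)$.

\begin{definition}[{\cite[Definition~3.2]{ABM}}]\label{def.coh}
Suppose that ${}_BM$ is a generator. For a $B$-bimodule $N$, the
{\em $M$-Hochschild cohomology} $\HH^\bullet_M(B,N)$ is the cohomology of
$\Hom BB(P_\bullet,N)$, where $P_\bullet$ is any $\E$-projective resolution of
$B$. The {\em $M$-Hochschild dimension} $\Hdim_M(B)$ is the least $n\geq0$ such
that $\HH^{n+1}_M(B,N)=0$ for all $N$, or $\infty$ if there is none.
\end{definition}

The definition does not depend on the resolution, for the usual reason. Given
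resolutions $P_\bullet$ and $P'_\bullet$, any map $P_n\to\im d'_m$ lifts through
$d'_m$. Starting from $u_{-1}=\id_B$, one can therefore solve
$d'_nu_n=u_{n-1}d_n$ recursively for $u_n:P_n\to P'_n$. Given two such chain
maps $u$ and $v$, one starts from $s_{-1}=0$ and solves
$d'_{n+1}s_n=u_n-v_n-s_{n-1}d_n$ for $s_n:P_n\to P'_{n+1}$. At each step the
right-hand side takes values in the required image, by the preceding equations
and exactness. Thus chain maps over $\id_B$ exist and are unique up to homotopy,
so any two resolutions are homotopy equivalent.

\section{Formally smooth bimodules}\label{sec.smooth}
Here we prove the main theorem. The symbols $K_n$, $P_n$, $p_n$, $i_n$ and $d_n$
refer throughout to the resolution \eqref{eq.res}.

\begin{definition}[{\cite[Definition~5.1]{ABM}}]
The bimodule $M$ is {\em formally smooth} if $\Ker(\ev_M)$ is $\E$-projective.
\end{definition}

\begin{theorem}[{\cite[Proposition~5.4]{ABM}}]\label{thm.main}
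For a $B$-$A$ bimodule $M$ such that ${}_BM$ is a generator, the conditions
below are equivalent:
\begin{enumerate}
\item[(a)] $M$ is formally smooth.
\item[(b)] $\HH^n_M(B,N)=0$ for every $n\geq2$ and every $B$-bimodule $N$.
\item[(c)] $\HH^2_M(B,N)=0$ for every $B$-bimodule $N$.
\item[(d)] $\Hdim_M(B)\leq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) $\Rightarrow$ (b) The sequence $0\to K_1\to P_0\to B\to0$ is then an
$\E$-projective resolution, and it is zero in degrees $n\geq2$.

The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) hold by definition.

(d) $\Rightarrow$ (a) By hypothesis, $\HH^n_M(B,K_n)=0$ for $n=1$ or for $n=2$.
The map $p_n:P_n\to K_n$ vanishes on $\im d_{n+1}=K_{n+1}$, so it is an
$n$-cocycle with coefficients in $K_n$. Hence it is a coboundary: there is a
bimodule map $r:P_{n-1}\to K_n$ with
\[
p_n=r\,d_n=r\,i_n\,p_n .
\]
Cancelling the surjection $p_n$ gives $r\,i_n=\id_{K_n}$. Since
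$P_{n-1}/K_n\simeq K_{n-1}$, we obtain
\begin{equation}\label{eq.split}
P_{n-1}\simeq K_n\oplus K_{n-1}.
\end{equation}
Whether $n=1$ or $n=2$, one of these summands is $K_1=\Ker(\ev_M)$. It is
$\E$-projective by Lemma~\ref{lem.basic}(2).
\end{proof}

Only one cohomology class was used in this proof, and its degree played no part
in the derivation of \eqref{eq.split}. We therefore also have the following.

\begin{corollary}\label{cor.all}
If ${}_BM$ is a generator and $n\geq0$, the conditions below are equivalent:
\begin{enumerate}
\item[(a)] $K_n$ is $\E$-projective.
\item[(b)] $\HH^m_M(B,N)=0$ for every $m>n$ and every $B$-bimodule $N$.
\item[(c)] The class of $p_{n+1}$ in $\HH^{n+1}_M(B,K_{n+1})$ is zero.
\end{enumerate}
\end{corollary}
\begin{proof}
Under (a), replacing $P_n$ by $K_n$ and all higher terms by zero yields an
$\E$-projective resolution, whence (b). Clearly (b) implies (c). Under (c), the
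cancellation above gives $P_n\simeq K_{n+1}\oplus K_n$, whence (a).
\end{proof}

For $n=1$ this says that the class of $p_2$ is the only obstruction to formal
smoothness. For $n=0$, Lemma~\ref{lem.basic} shows that (a) holds exactly when
$\ev_M$ has a bimodule section, that is, when $M$ is {\em separable} in the sense
of \cite{Su}. This recovers the cohomological criterion for separability in
\cite[Proposition~4.2]{ABM}.

\section{Progenerators and relative Hochschild cohomology}\label{sec.prog}
In this last section ${}_BM$ is a progenerator, that is, a finitely generated
projective generator. We write $S$ for its endomorphism ring, acting on the
right of $M$, and $A\to S$ for the ring map $a\mapsto[m\mapsto ma]$.

We use the following part of Morita theory \cite[Sections~20--22]{AF}: there are
bimodule isomorphisms $\dM\ot_BM\simeq S$ and $M\ot_S\dM\simeq B$, and a natural
isomorphism $\R\simeq\dM\ot_B-$. Consequently,
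\[
\G(W)=M\ot_SW\ot_S\dM
\]
is an equivalence from $S$-bimodules to $B$-bimodules, with inverse
$N\mapsto\dM\ot_BN\ot_BM$. It satisfies $\G(S)\simeq B$, and there is a natural
isomorphism of $A$-$B$ bimodules
\begin{equation}\label{eq.RG}
\R\G(W)\simeq W\ot_S\dM .
\end{equation}

The bar complex of $S$ over $A$ has terms $Q_n=S^{\ot_A(n+2)}$ for $n\geq0$,
is augmented by $Q_{-1}=S$, and has differentials
\[
\partial_n(s_0\ot\cdots\ot s_{n+1})=\sum_{j=0}^n(-1)^j
s_0\ot\cdots\ot s_js_{j+1}\ot\cdots\ot s_{n+1}.
\]
For an $S$-bimodule $W$, the relative Hochschild cohomology $\HH^\bullet(S|A,W)$
of \cite{Hoc} is the cohomology of $\Hom SS(Q_\bullet,W)$. The substitution
$\varphi\mapsto\varphi(1\ot-\ot1)$ puts this complex in the familiar form
$\Hom AA(S^{\ot_A\bullet},W)$ used in \cite{ABM}. The dimension $\Hdim(S|A)$ is
obtained from these groups as in Definition~\ref{def.coh}.

The next theorem is proven in \cite{ABM} by constructing isomorphisms between
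Hochschild cochains and the cochains of the comonad $M\ot_A\R(-)$, and comparing
the differentials. We simply apply $\G$ to the bar complex. The freedom to
choose the class of splittings for the bar complex is well known;
cf.\ \cite[Example~3.7]{CH}.

\begin{theorem}[{\cite[Theorem~3.4]{ABM}}]
If ${}_BM$ is a progenerator, then, naturally in the $B$-bimodule $N$,
\[
\HH^\bullet_M(B,N)\simeq\HH^\bullet(S|A,\dM\ot_BN\ot_BM).
\]
For each $n$, the functor $\HH^n_M(B,-)$ vanishes if and only if $\HH^n(S|A,-)$
does. Hence $\Hdim_M(B)=\Hdim(S|A)$.
\end{theorem}
\begin{proof}
The $A$-$S$ bimodule maps $h(x)=1\ot x$ satisfy $\partial h+h\partial=\id$ on
the augmented bar complex. So this complex is exact, and $h$ restricts to an
$A$-$S$ bimodule section of each surjection $Q_n\to\im\partial_n$. The
equivalence $\G$ preserves exactness and images, and by \eqref{eq.RG} it sends
these surjections into $\E$. Moreover,
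\[
\G(Q_n)\simeq M\ot_A\bigl(S^{\ot_An}\ot_A\dM\bigr)
\]
is $\E$-projective by Lemma~\ref{lem.basic}(2). Thus $\G(Q_\bullet)$ is an
$\E$-projective resolution of $\G(S)\simeq B$. Since $\G$ is an equivalence,
there is a natural isomorphism of complexes
\[
\Hom BB(\G(Q_\bullet),N)\simeq\Hom SS(Q_\bullet,\dM\ot_BN\ot_BM),
\]
which gives the first claim. The others follow because every $S$-bimodule is
isomorphic to one of the form $\dM\ot_BN\ot_BM$.
\end{proof}

\end{document}
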